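\documentclass{article}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{On a theorem of Croot, Mousavi and Schmidt on the $p$-divisibility of central binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of a theorem of Croot, Mousavi and Schmidt: if the primes $p_1,\dots,p_r$ are large in terms of $r$ and $\varepsilon$, then for infinitely many $n$ each $p_i$ divides ${2n \choose n}$ at most $\varepsilon \log n/\log p_i$ times. We discard those powers of the $p_i$ that lie just above another such power, and build $n$ by rounding up to a multiple of each remaining power in turn. The argument works as soon as all the primes are at least $3^{r/\varepsilon}$.
\end{abstract}

\section{Introduction}

A prize problem of R. L. Graham asks whether ${2n \choose n}$ is coprime to $105$ for infinitely many $n$ (see \cite{cms, pomerance}). Questions of this kind are really about remainders modulo prime powers. Write $[x]$ and $\{x\}$ for the integer and fractional parts of $x$, and $\nu_p(m)$ for the exponent of the prime $p$ in $m$. We will use the following form of Kummer's theorem \cite{kummer}.
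\bigskip

\noindent {\bf Kummer's Theorem:}\ For every prime $p$ and every $n \geq 1$,
\begin{equation}\label{kummer}
\nu_p\left({2n \choose n}\right)\ =\ \#\left\{k \geq 1\ :\ \left\{ \frac{n}{p^k} \right\} \geq \frac12 \right\}.
\end{equation}

\noindent Indeed, by Legendre's formula $\nu_p(m!) = \sum_{k \geq 1} [m/p^k]$, the left-hand side equals $\sum_{k \geq 1} ([2n/p^k] - 2[n/p^k])$, and $[2x]-2[x]$ is $1$ if $\{x\} \geq 1/2$ and $0$ otherwise.
\bigskip

Erd\H os, Graham, Ruzsa and Straus \cite{egrs} settled the analogue of Graham's problem for any two odd primes. For $3$, $5$ and $7$, a heuristic of Pomerance \cite{pomerance} predicts a positive answer. Croot, Mousavi and Schmidt \cite[Theorem 1]{cms} showed that any number of primes can be handled at once, provided that they exceed some threshold $c_0(r,\varepsilon)$ and are allowed to divide ${2n \choose n}$ to a low power. We prove their theorem in the following explicit form.

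\begin{theorem}\label{main}
Let $r \geq 1$ and $0 < \varepsilon < 1$, and let $p_1,\dots,p_r \geq 3^{r/\varepsilon}$ be distinct primes. Then for every sufficiently large integer $N$ there is an integer $n$ with $N \leq n < 5N/2$ such that
$$
\nu_{p_i}\left({2n \choose n}\right)\ \leq\ \frac{\varepsilon \log n}{\log p_i}
\qquad \mbox{for all } i=1,\dots,r.
$$
In particular, these inequalities hold for infinitely many $n$.
\end{theorem}

Thus one may take $c_0(r,\varepsilon) = 3^{r/\varepsilon}$. For comparison, the argument in \cite{cms} requires $\log p_i \gg r^2/\varepsilon$.

The proof in \cite{cms} constructs $n$ one long block of digits at a time. It uses Fourier analysis in $r$ dimensions and lower bounds for exponential polynomials, and it has to allow for rational relations among the numbers $1/\log p_i$, which Schanuel's conjecture would exclude. Bloom and Croot \cite{bc} refined that method and obtained a stronger theorem, in which the threshold depends on $r$ alone. We do not recover their improvement. On the other hand, the proof below compares only two primes at a time, and all it needs to know about them is that $\log p_i/\log p_j$ is irrational.

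The ingredients are familiar. Building $n$ by smaller and smaller corrections is the strategy of \cite{egrs}, and also of \cite{cms, bc}. Lemma \ref{rounding} below is an integer version of the classical nested interval argument for lacunary sequences of large ratio (see \cite{katznelson} and the introduction of \cite{ps}). Lemma \ref{rotation} is the upper bound in the equidistribution theorem of Bohl, Sierpi\'nski and Weyl, which has been applied to $k \log p_i/\log p_j$ in this subject before, for example by Yu \cite{yu}. What appears to be new is the observation that Theorem \ref{main} leaves enough room to ignore every prime power that lies just above another one, after which a single lacunary sequence remains.

\section{Proof of the Main Theorem}

By (\ref{kummer}), we want $\{n/q\} < 1/2$ for most powers $q$ of each $p_i$. We use two lemmas, both proved in the next section. The first achieves this inequality for any well-separated moduli, and the second will show that most of our moduli are well separated.

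\begin{lemma}\label{rounding}
Let $N \geq q_1 > q_2 > \cdots > q_m$ be positive integers with $q_t \geq 3q_{t+1}$ for $1 \leq t < m$. Then there is an integer $n$ with $N \leq n < 5N/2$ such that $\{n/q_t\} < 1/2$ for all $t=1,\dots,m$.
\end{lemma}

\begin{lemma}\label{rotation}
Let $\theta$ be irrational and let $\delta > 0$. Then, as $K \to \infty$,
$$
\#\{1 \leq k \leq K\ :\ \{k\theta\} < \delta\}\ \leq\ (\delta + o(1))K.
$$
\end{lemma}

To deduce Theorem \ref{main}, fix the primes, and note that they all exceed $3$. Call a power $q = p_i^k$, with $k \geq 1$, {\it crowded} if the open interval $(q/3,q)$ contains a power of $p_j$ for some $j \neq i$.

We first count the crowded powers. If $p_i^k/3 < p_j^\ell < p_i^k$, then taking logarithms gives
$$
0\ <\ k\,\frac{\log p_i}{\log p_j} - \ell\ <\ \frac{\log 3}{\log p_j}\ \leq\ \frac{\varepsilon}{r},
\qquad \mbox{and so} \qquad
\left\{ k\,\frac{\log p_i}{\log p_j} \right\}\ <\ \frac{\varepsilon}{r}.
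$$
The ratio $\log p_i/\log p_j$ is irrational, by unique factorization. Put $K_i = [\log N/\log p_i]$, and apply Lemma \ref{rotation} for each of the $r-1$ indices $j \neq i$. We find that, as $N \to \infty$, the number of crowded powers $p_i^k \leq N$ is at most
\begin{equation}\label{crowded}
\left( \frac{r-1}{r}\,\varepsilon + o(1) \right) K_i.
\end{equation}

Next, list all the uncrowded powers $p_i^k \leq N$, for all $r$ primes together, as $q_1 > \cdots > q_m$. Then $q_t \geq 3q_{t+1}$. This is clear if $q_t$ and $q_{t+1}$ are powers of the same prime, and otherwise it holds because $q_t$ is not crowded. Let $n$ be the integer given by Lemma \ref{rounding}.

A power $q$ of $p_i$ with $\{n/q\} \geq 1/2$ is not one of the $q_t$, and it satisfies $q \leq 2n < 5N$. So either it is counted in (\ref{crowded}), or it lies in $(N,5N)$. Since $p_i \geq 5$, that interval contains at most one power of $p_i$. Hence by (\ref{kummer}), once $N$ is large enough, we have for every $i$ that
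$$
\nu_{p_i}\left({2n \choose n}\right)\ \leq\ \left( \frac{r-1}{r}\,\varepsilon + o(1) \right) K_i + 1\ \leq\ \varepsilon K_i\ \leq\ \frac{\varepsilon \log n}{\log p_i}.
$$
This proves Theorem \ref{main}. \hfill $\blacksquare$

\section{Proofs of the two lemmas}

\subsection{Proof of Lemma \ref{rounding}}

Put $n_0 = N$. For $t=1,\dots,m$, let $n_t$ be the least multiple of $q_t$ that is at least $n_{t-1}$, so that $0 \leq n_t - n_{t-1} < q_t$. Take $n = n_m$. For each $t \geq 1$,
$$
0\ \leq\ n - n_t\ \leq\ \sum_{t < u \leq m} q_u\ <\ q_t \left( \frac13 + \frac19 + \cdots \right)\ =\ \frac{q_t}{2}.
$$
Since $q_t$ divides $n_t$, this says that $\{n/q_t\} < 1/2$. In the same way, $0 \leq n - N \leq q_1 + \cdots + q_m < 3N/2$. \hfill $\blacksquare$

\subsection{Proof of Lemma \ref{rotation}}

We include the standard argument for completeness. By Dirichlet's approximation theorem \cite[Chapter XI]{hw}, there are reduced fractions $a/b$ with $b$ arbitrarily large and $|\theta - a/b| < 1/b^2$. Fix one, and consider $b$ consecutive integers $k = k_0 + u$, where $0 \leq u < b$.

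Each $k\theta$ differs by less than $1/b$ from $k_0\theta + ua/b$, and these $b$ points are equally spaced modulo $1$. If $\{k\theta\} < \delta$, then the corresponding point lies in $(-1/b,\ \delta + 1/b)$ modulo $1$, and at most $\delta b + 3$ of the points do so. Covering $1,\dots,K$ by at most $K/b+1$ such blocks, we get
$$
\limsup_{K \to \infty}\ \frac{\#\{1 \leq k \leq K\ :\ \{k\theta\} < \delta\}}{K}\ \leq\ \delta + \frac3b.
$$
As $b$ can be arbitrarily large, the lemma follows. \hfill $\blacksquare$
\bigskip

\noindent {\bf Remark:} The same proof gives integers with small digits in several bases, which is the form in which \cite{cms, bc} treat the problem. Let $0 < \kappa < 1$ and $\lambda = 1 + 1/\kappa$, and let $g_1,\dots,g_r \geq \lambda$ be integers with $\log g_i/\log g_j$ irrational for $i \neq j$. Replace $3$ by $\lambda$ in the definition of a crowded power. Since $\lambda^{-1} + \lambda^{-2} + \cdots = \kappa$, the rounding gives $n \in [N,(2+\kappa)N)$ with $\{n/q\} < \kappa$ for every uncrowded $q \leq N$. The digit of $n$ attached to $g^{k-1}$ in base $g$ is $[g\{n/g^k\}]$. So, for every $i$, the proportion of base-$g_i$ digits of $n$ that are at least $\kappa g_i$ is at most
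$$
\sum_{j \neq i} \frac{\log (1+1/\kappa)}{\log g_j}\ +\ o(1).
$$

\end{document}
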